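\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[A regularity bound for symbolic powers of edge ideals]{A short proof of a regularity bound for symbolic powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)$ be the edge ideal of a graph $G$. Seyed Fakhari showed that
$$\reg(I(G)^{(s+1)})\leq \max\big\{\reg(I(G))+2s,\ \reg\big(I(G)^{(s+1)}+I(G)^s\big)\big\}$$
for all $s\geq 1$. We give a short proof of this inequality, in the stronger form $\reg(I(G)^{(s+1)})\leq \reg(I(G))+2s$, which is known from recent work of Dupont Garc\'ia and Mart\'inez-Bernal. The proof uses only the formulas of Hochster and Takayama and an elementary induction on the number of vertices.
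\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{sec1}

Fix a field $\mathbb{K}$ and set $S=\mathbb{K}[x_1,\ldots,x_n]$, with graded maximal ideal $\mathfrak{m}$. The Castelnuovo--Mumford regularity of a finitely generated graded $S$-module $M$ can be read from its Betti numbers or from its local cohomology:
$$\reg(M)=\max\{j-i\mid \beta_{i,j}(M)\neq 0\}=\max\{i+j\mid H^i_{\mathfrak{m}}(M)_j\neq 0\}.$$

The regularity of the powers of a homogeneous ideal is eventually a linear function of the exponent \cite{cht, ko}. For the edge ideal of a graph $G$, Alilooee, Banerjee, Beyarslan and H\`a predicted the bound $\reg(I(G)^s)\leq 2s+\reg(I(G))-2$ (see \cite{bbh}), and Minh predicted that $I(G)^s$ and the symbolic power $I(G)^{(s)}$ have equal regularity (see \cite{ghos}). Motivated by these conjectures, Seyed Fakhari \cite[Theorem 3.6]{sf} proved that
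\begin{equation} \label{eq:sf}
\reg(I(G)^{(s+1)})\leq \max\big\{\reg(I(G))+2s,\ \reg\big(I(G)^{(s+1)}+I(G)^s\big)\big\}
\end{equation}
for every $G$ and every $s\geq 1$. His proof adjoins the generators $u$ of $I(G)^s$ one at a time. It relies on Banerjee's ordering theorem \cite[Theorem 4.12]{b}, and on four lemmas which describe the ideals $(I(G)^{(s+1)}:u)$ and bound their regularity through auxiliary graphs.

Proofs of both conjectures have recently appeared. Minh's conjecture is proved by Chen and Hu \cite{ch}, who use Banerjee's ordering and the colon bound of \cite{sf}, and by Chau, Roy and Saha \cite{crs}. Dupont Garc\'ia and Mart\'inez-Bernal \cite[Theorem 1.1]{dm} obtain an exact formula for the regularity of ordinary and symbolic powers. It implies both conjectures, and in particular
\begin{equation} \label{eq:strong}
\reg(I(G)^{(s+1)})\leq \reg(I(G))+2s.
\end{equation}
This gives a second proof of (\ref{eq:sf}). For symbolic powers, they bound the homology of the complex generated by the independent sets of weight at least $t$. They treat the largest value of $t$ first and then lower $t$ step by step. Each step inserts faces into a barycentric subdivision, and is controlled by the K\"unneth formula for joins and by a lemma on ``blocking patterns'', which rests on a counting argument, the nerve theorem and a homotopy equivalence of posets. A further induction admits vertices of weight zero \cite[Sections 3--5]{dm}.

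In Theorem \ref{main} we give a short proof of (\ref{eq:strong}), and hence of (\ref{eq:sf}). It involves no ordering of generators and no colon ideals. It is closest to \cite{dm}, although no result of that paper is used. We work with the same complexes, and the estimate in Proposition \ref{key} also follows from \cite[Lemma 5.1 and Theorem 5.2]{dm}. The computation of links, the deletion of a vertex of weight zero, and the exchange of a minimal independent set $A$ with its neighborhood $N(A)$ all occur there, the last one for the largest value of $t$. The exchange itself is the crown reduction for vertex covers \cite{cc, nt}, and related exchanges are used in \cite{crs}.

Our contribution is the choice to \emph{delete $N(A)$} from the complex. One inequality (Lemma \ref{crown}) shows both that what remains is a cone and that the links of the faces inside $N(A)$ are controlled by induction. This works for all $t$ at once, so the descent on $t$ and all the tools supporting it become unnecessary. We do not reprove the exact formula of \cite{dm}.

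The applications given in \cite{sf} are recovered in Corollary \ref{girth} and, for graphs with chordal complement, in Section \ref{sec4}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries} \label{sec2}

Here we fix notation and state the standard facts on which the proof rests.

Graphs are finite and simple, and may have no vertices. The vertex set $V=V(G)$ of a graph $G$ is regarded as the set of variables of $S$, and $I(G)=(xy\mid xy\in E(G))$. For $F\subseteq V$, let $N(F)$ be the set of vertices with a neighbor in $F$, let $N[F]=F\cup N(F)$, and let $G\setminus F$ be the induced subgraph on $V\setminus F$. A set of vertices is a {\it vertex cover} if it meets every edge, and is {\it independent} if it contains no edge. The independent sets form the simplicial complex $\Ind(G)$. Writing $\mathfrak{p}_C$ for the ideal generated by $C\subseteq V$, we have
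\begin{equation} \label{eq:sym}
I(G)^{(s)}=\bigcap_{C}\mathfrak{p}_C^s,
\end{equation}
where $C$ runs over the vertex covers of $G$ (see \cite[Proposition 1.4.4]{hh}; the non-minimal covers are redundant).

For a simplicial complex $\Delta$ on $V$, put
$$h(\Delta)=\max\{i\mid \widetilde{H}_{i-1}(\Delta;\mathbb{K})\neq 0\},$$
with $\max\emptyset=-\infty$. Thus $h(\{\emptyset\})=0$, whereas $h(\Delta)=-\infty$ if $\Delta$ is a cone or is {\it void} (has no faces). For $F\subseteq V$, the {\it deletion} and the {\it link} of $F$ are
$$\Delta\setminus F=\{E\subseteq V\setminus F\mid E\in\Delta\},\qquad \lk_\Delta F=\{E\subseteq V\setminus F\mid E\cup F\in\Delta\}.$$
The link is void when $F\notin\Delta$. For $x\in V$, the long exact sequence of the pair $(\Delta,\Delta\setminus x)$ reads
$$\cdots\to\widetilde{H}_i(\lk_\Delta x)\to\widetilde{H}_i(\Delta\setminus x)\to\widetilde{H}_i(\Delta)\to\widetilde{H}_{i-1}(\lk_\Delta x)\to\cdots,$$
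and it gives
\begin{align}
h(\Delta)&\leq\max\{h(\Delta\setminus x),\ h(\lk_\Delta x)+1\}, \label{eq:add}\\
h(\Delta\setminus x)&\leq\max\{h(\Delta),\ h(\lk_\Delta x)\}. \label{eq:del}
\end{align}

Set $r(G)=\reg(S/I(G))$. {\it Hochster's formula} \cite[Theorem 8.1.1]{hh} shows that $r(G)$ is the maximum of $h(\Ind(H))$ over the induced subgraphs $H$ of $G$. Moreover, adding a disjoint edge to a graph suspends its independence complex. Hence every induced subgraph $H$ of $G$ has the following properties.
\begin{itemize}
\item[(R1)] $h(\Ind(H))\leq r(H)\leq r(G)$.
\item[(R2)] $r(H)<r(G)$ if $V(H)\cap N[\{x,y\}]=\emptyset$ for some edge $xy$ of $G$.
\end{itemize}

Finally, we state {\it Takayama's formula} (\cite[Theorem 1]{t}, see also \cite{mt}), which expresses each multigraded piece of the \v{C}ech complex as a simplicial cochain complex. For $U\subseteq V$, let $S_U$ be the ring obtained from $S$ by inverting the variables in $U$. Given a monomial ideal $J$ and $\mathbf{b}\in\mathbb{Z}^n$, put $T=\{x_j\mid b_j<0\}$ and
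$$\Gamma_{\mathbf{b}}(J)=\{E\subseteq V\setminus T\mid x_1^{b_1}\cdots x_n^{b_n}\notin JS_{E\cup T}\}.$$
Then, for every $i$,
\begin{equation} \label{eq:tak}
\dim_{\mathbb{K}}H^i_{\mathfrak{m}}(S/J)_{\mathbf{b}}=\dim_{\mathbb{K}}\widetilde{H}_{i-|T|-1}(\Gamma_{\mathbf{b}}(J);\mathbb{K}).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An upper bound for the regularity of symbolic powers} \label{sec3}

We prove (\ref{eq:strong}) by bounding the homology of the complexes in (\ref{eq:tak}). The first lemma extends (\ref{eq:add}) from one vertex to a set of vertices. It adapts a familiar argument on Leray complexes; compare \cite[Proposition 3.1]{km} and \cite[Section 2]{km2}.

\begin{lem} \label{links}
Let $\Delta$ be a simplicial complex on $V$, let $W\subseteq V$ and let $m$ be an integer. If $h(\Delta\setminus W)\leq m$, and $h(\lk_\Delta F)<m$ for every nonempty $F\subseteq W$, then $h(\Delta)\leq m$.
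\end{lem}

\begin{proof}
The case $W=\emptyset$ is trivial, so pick $x\in W$. For every nonempty $F\subseteq W\setminus\{x\}$, inequality (\ref{eq:del}) applied to $\lk_\Delta F$ gives
$$h(\lk_{\Delta\setminus x}F)\leq\max\big\{h(\lk_\Delta F),\ h(\lk_\Delta(F\cup\{x\}))\big\}<m.$$
So $h(\Delta\setminus x)\leq m$ by induction on $|W|$, and (\ref{eq:add}) yields $h(\Delta)\leq m$.
\end{proof}

From now on, every vertex $x$ of $G$ carries an integer {\it weight} $a(x)\geq 0$, and induced subgraphs inherit these weights. For $F\subseteq V$, we write
$$a(F)=\sum_{x\in F}a(x),\qquad \delta(F)=a(N(F))-a(F).$$
The second lemma is the Hall-type inequality behind the crown reduction.

\begin{lem} \label{crown}
Let $A$ be an independent set such that $\delta(A)\leq 0$, while $\delta(A')>0$ for every nonempty proper subset $A'$ of $A$. Then
$$a(F)\leq a(A\cap N(F))\qquad\text{for every } F\subseteq N(A).$$
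If equality holds and $F\neq\emptyset$, then $A\subseteq N(F)$ and $a(F)=a(N(A))$.
\end{lem}

\begin{proof}
We may assume $F\neq\emptyset$. Then $A'=A\setminus N(F)$ is a proper subset of $A$, and $N(A')\subseteq N(A)\setminus F$. Hence
$$a(A')\leq a(N(A'))\leq a(N(A))-a(F)\leq a(A)-a(F),$$
which gives the inequality. In the case of equality, all four terms are equal. Then $\delta(A')=0$, so $A'=\emptyset$ and all four terms vanish.
\end{proof}

For $s\in\mathbb{Z}$, consider the subcomplex
$$\Delta_s(G)=\{E\subseteq V\mid E\cap C=\emptyset \text{ for some vertex cover } C \text{ with } a(C)\leq s\}$$
of $\Ind(G)$. Its links are complexes of the same kind. Indeed, let $F$ be independent, and put $H=G\setminus N[F]$ and $s'=s-a(N(F))$. The vertex covers of $G$ that avoid $F$ are exactly the unions of $N(F)$ with a vertex cover of $H$. Also, $a(V(H))=a(V)-a(F)-a(N(F))$. Therefore
\begin{equation} \label{eq:link}
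\lk_{\Delta_s(G)}F=\Delta_{s'}(H),\qquad 2s'-a(V(H))=2s-a(V)-\delta(F).
\end{equation}
Together with the two lemmas, this gives the estimate we need.

\begin{prop} \label{key}
For every graph $G$, all nonnegative integer weights and every $s\in\mathbb{Z}$,
$$h(\Delta_s(G))\leq r(G)+2s-a(V).$$
\end{prop}

\begin{proof}
We argue by induction on $|V|$; the graph with no vertices falls under Case 2 below. Write $\Delta=\Delta_s(G)$ and $m=r(G)+2s-a(V)$. We may assume that $\Delta$ is not void. For a nonempty independent set $F$, the induction hypothesis and (\ref{eq:link}) give
$$h(\lk_\Delta F)\leq r(G\setminus N[F])+2s-a(V)-\delta(F).$$
Call $F$ {\it good} if $\delta(F)>0$, or if $\delta(F)=0$ and $r(G\setminus N[F])<r(G)$. By (R1), a good set satisfies $h(\lk_\Delta F)<m$. A set that is not independent has void link. Thus, by Lemma \ref{links}, it suffices to find $W\subseteq V$ such that
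\begin{center}
$h(\Delta\setminus W)\leq m$, and all nonempty independent subsets of $W$ are good.
\end{center}
Let $P$ be the set of vertices of positive weight.

\medskip
{\bf Case 1.} Some vertex $x\notin P$ has a neighbor in $P$. Take $W=\{x\}$, which is good since $\delta(W)>0$. Adding $x$ to a cover costs nothing, so $\Delta\setminus x=\Delta_s(G\setminus x)$. Hence $h(\Delta\setminus x)\leq m$ by induction and (R1).

\medskip
In the other two cases we assume that no edge joins $P$ to $V\setminus P$.

\medskip
{\bf Case 2.} Every nonempty independent set $F\subseteq P$ has $\delta(F)>0$. All these sets are good, and we take $W=P$. Fix a vertex cover $C$ with $a(C)\leq s$. The union of $C\cap P$ with any vertex cover of $G\setminus P$ is a vertex cover of $G$ of weight $a(C)$. Thus $\Delta\setminus P=\Ind(G\setminus P)$. Moreover, $P\setminus C$ is independent and its neighbors lie in $C$, so
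$$a(V)=a(C)+a(P\setminus C)\leq a(C)+a(N(P\setminus C))\leq 2s.$$
By (R1), it follows that $h(\Delta\setminus P)\leq r(G)\leq m$.

\medskip
{\bf Case 3.} Some nonempty independent set $A\subseteq P$ has $\delta(A)\leq 0$. Choose such an $A$ minimal under inclusion, and take $W=N(A)$.

Let $E\in\Delta\setminus W$, and let $C$ be a vertex cover that avoids $E$ and has $a(C)\leq s$. Then $C'=(C\setminus A)\cup W$ is a vertex cover that avoids $E\cup A$. Since $N(W\setminus C)\subseteq C$, Lemma \ref{crown} gives $a(W\setminus C)\leq a(A\cap C)$, that is, $a(C')\leq a(C)$. Hence $E\cup A\in\Delta\setminus W$. So $\Delta\setminus W$ is a cone, and $h(\Delta\setminus W)=-\infty$.

Now let $F\subseteq W$ be nonempty and independent. By Lemma \ref{crown},
$$a(F)\leq a(A\cap N(F))\leq a(N(F)),$$
so $\delta(F)\geq 0$. Suppose that $\delta(F)=0$, so that both inequalities are equalities. All vertices of $N(A)$ and $N(F)$ lie in $P$. Hence the first equality gives $A\subseteq N(F)$ and $F=N(A)$, by Lemma \ref{crown}, and the second gives $N(F)\subseteq A$. An edge $xy$ with $x\in A$ and $y\in F$ then satisfies $N[\{x,y\}]\subseteq A\cup F=N[F]$, and (R2) yields $r(G\setminus N[F])<r(G)$. In either case $F$ is good.
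\end{proof}

The main theorem now follows from Takayama's formula.

\begin{thm} \label{main}
Every graph $G$ satisfies
$$\reg(I(G)^{(s+1)})\leq\reg(I(G))+2s$$
for all $s\geq 0$. In particular, inequality {\rm (\ref{eq:sf})} holds for all $s\geq 1$.
\end{thm}

\begin{proof}
If $G$ has no edge, the ideals are zero and there is nothing to prove. Otherwise, put $J=I(G)^{(s+1)}$. We must show that $\reg(S/J)\leq r(G)+2s$.

Suppose that $H^i_{\mathfrak{m}}(S/J)_{\mathbf{b}}\neq 0$, where $\mathbf{b}\in\mathbb{Z}^n$. Let $T=\{x_j\mid b_j<0\}$, and use the weights $a(x_j)=\max\{b_j,0\}$. For $E\subseteq V\setminus T$, the monomial $x_1^{b_1}\cdots x_n^{b_n}$ lies outside $\mathfrak{p}_C^{s+1}S_{E\cup T}$ exactly when $C$ avoids $E\cup T$ and $a(C)\leq s$. Localization commutes with the finite intersection (\ref{eq:sym}), so
$$\Gamma_{\mathbf{b}}(J)=\lk_{\Delta_s(G)}T.$$
By (\ref{eq:tak}) this complex is not void, so $T$ is independent. Also $\delta(T)\geq 0$, because $a(T)=0$. Now (\ref{eq:tak}), (\ref{eq:link}), Proposition \ref{key} and (R1) give
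$$i-|T|\leq h(\lk_{\Delta_s(G)}T)\leq r(G)+2s-a(V).$$
Since $b_1+\cdots+b_n\leq a(V)-|T|$, we conclude that $i+b_1+\cdots+b_n\leq r(G)+2s$.
\end{proof}

Theorem \ref{main} contains the bounds for symbolic powers in \cite[Theorem 3.8, Corollaries 3.9 and 3.11]{sf}. It also gives the bound for ordinary powers in \cite[Corollary 3.10]{sf}.

\begin{cor} \label{girth}
If every odd cycle of $G$ has length at least $2k+1$, then $\reg(I(G)^s)\leq 2s+\reg(I(G))-2$ for $1\leq s\leq k$.
\end{cor}

\begin{proof}
Under this hypothesis, $I(G)^s=I(G)^{(s)}$ for $s\leq k$ by \cite[Lemma 3.10]{rty}. Apply Theorem \ref{main}.
\end{proof}

\begin{rem}
Suppose that all weights in Proposition \ref{key} are positive. Then Case 1 never occurs, and in Case 2 we have $\Delta\setminus P=\{\emptyset\}$. The proof therefore uses only that $r$ is integer-valued, nonnegative, monotone on induced subgraphs, and satisfies (R2). The induced matching number has these properties, so it may replace $r(G)$. This recovers the bound on homological degrees in \cite[Theorem 4.1]{dm}.
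\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Complements of chordal graphs} \label{sec4}

A graph is {\it chordal} if all its induced cycles are triangles. The equality below was proved for $s\in\{2,3,4\}$ in \cite[Theorem 4.3]{sf}, where $s=4$ requires a separate case analysis. Ahmed and Namiq \cite{an} proved it for all $s$.

\begin{cor} \label{cochordal}
If $G$ has an edge and its complement is chordal, then $\reg(I(G)^{(s)})=2s$ for all $s\geq 1$.
\end{cor}

\begin{proof}
Such a graph has $\reg(I(G))=2$ by Fr\"oberg's theorem \cite[Theorem 1]{f}, so Theorem \ref{main} gives $\reg(I(G)^{(s)})\leq 2s$. For the reverse inequality, let $xy$ be an edge. Both $V\setminus\{x\}$ and $V\setminus\{y\}$ are vertex covers, so (\ref{eq:sym}) shows that $x^sy^s$ is a minimal generator of $I(G)^{(s)}$. Its degree is $2s$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

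\end{document}
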